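\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\defi}{d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main*}{Theorem 3.1}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pseudofinite fixed points: a short proof]{A short proof of U\u{g}urlu's theorem on pseudofinite groups of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
U\u{g}urlu proved that if the fixed points of an automorphism of a simple group of finite Morley rank form a pseudofinite group lying in no proper definable subgroup, then this group is almost simple, and its socle is a definable (twisted) Chevalley group over a pseudofinite field. We give a short proof. Two first order sentences about centralizers make the finite approximations almost simple, and saturation makes the socle definable. The classification of non-abelian definably simple pseudofinite groups of finite centralizer dimension, which was a step in the original proof, becomes a corollary.
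\end{abstract}

\section*{Introduction}

Morley rank is a notion of dimension for definable sets, and the basic examples of groups of finite Morley rank are the algebraic groups over algebraically closed fields. The \emph{Algebraicity Conjecture} of Gregory Cherlin and Boris Zilber predicts that there are no other infinite simple examples (see \cite{abc,bn}). Ehud Hrushovski \cite{hru} suggested attacking it through the fixed points of a generic automorphism. These are expected to form a pseudofinite group, to which finite group theory can be applied. For later work in this direction, see \cite{ku,kk}.

P\i nar U\u{g}urlu determined the structure of the group of fixed points under the assumption that it is pseudofinite. The purpose of this paper is to give a simpler proof of her theorem.

\begin{main*}[U\u{g}urlu \cite{U}]
Suppose that $\alpha$ is an automorphism of an infinite simple group $G$ of finite Morley rank, and that $P=C_G(\alpha)$ is pseudofinite and has definable hull $G$. Then $P$ has a normal subgroup $S$, definable in $P$, which is isomorphic to a (twisted) Chevalley group over a pseudofinite field, and $P$ embeds in $\aut(S)$.
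\end{main*}

The proof in \cite{U} has three stages. Definably simple pseudofinite groups of finite centralizer dimension are classified first, by means of results of John S. Wilson \cite{W} on commutators in finite groups. Next, the socles of the finite groups approximating $P$ are shown to be simple, by bounding and then reducing the number of factors in a product of double centralizers. Finally, definability is obtained from the work of Erich Ellers and Nikolai Gordeev \cite{EG} on Thompson's conjecture. The theorem can also be deduced from Ulla Karhum\"aki's structure theorem for pseudofinite groups of finite centralizer dimension \cite{K}. That result again uses \cite{EG}, together with the definability of the solvable radical, a bound on its derived length, and a bound on the centralizer dimension of the quotient.

Our argument needs none of these tools. We observe that in $P$ no non-trivial normal subgroup can normalize the centralizer of a tuple of non-trivial elements, unless this centralizer is trivial. The property is first order, and a single application of it shows that the finite groups approximating $P$ are almost simple. The ultraproduct of their socles is then the smallest non-trivial normal subgroup of the ambient ultraproduct, and this suffices to define it. As in the earlier proofs, the socle is identified by the classification of finite simple groups and the theorems of Fran\c{c}oise Point and Mark Ryten.

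Several ideas are borrowed. The density of subnormal subgroups of $P$ is the starting point of \cite{U} as well. Forcing a simple socle by a sentence about centralizers is an idea of Ulrich Felgner \cite{felgner}, exploited in \cite{W}. Bounding the Lie rank through commuting non-abelian subgroups follows Dugald Macpherson and Katrin Tent \cite{MT}, and the link between Point's theorem and bounded products of conjugates is well known (see \cite[Section 3]{M}). Our contribution is the sentence $\theta_n$ of Definition~\ref{sentences} and the shorter route that it allows.

The first section states the results that we quote. The second section treats pseudofinite groups satisfying our two sentences, and recovers \cite[Proposition 2.11]{U}. In the third section we verify the sentences in $P$, which proves the theorem.

\section{Preliminaries}

Definability allows parameters unless we say otherwise. Pseudofinite groups are considered in the pure group language. The group of fixed points of $\alpha$ in $G$ is denoted by $C_G(\alpha)$.

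\subsection{Ultraproducts and pseudofinite groups}

An infinite group is \emph{pseudofinite} if each sentence true in it has a finite model. We use \L o\'s's Theorem, and the fact that a non-principal ultraproduct over $\mathbb N$ of structures in a countable language is $\aleph_1$-saturated \cite[Theorems 4.1.9 and 6.1.1]{CK}.

A \emph{Lie type} $X$ is a symbol such as $A_3$, ${}^2D_5$ or ${}^2B_2$; thus the rank is part of the type. We write $X(F)$ for the adjoint (twisted) Chevalley group of type $X$ over $F$. For twisted types, $F$ is understood to carry the automorphism used in the twisting. If $F$ is infinite, then $X(F)$ is simple \cite[Theorems 11.1.2 and 14.4.1]{carter}.

\begin{fact}[Classification of finite simple groups \cite{GLS}]\label{cfsg}
With finitely many exceptions, a non-abelian finite simple group is alternating, or classical (linear, symplectic, unitary or orthogonal), or of one of the ten exceptional Lie types.
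\end{fact}

\begin{fact}[Point \cite{point}]\label{point}
Let $X$ be a Lie type, let $X(F_i)$ be finite simple groups for $i\in\mathbb N$, and let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$. Then
\[
\prod_{i} X(F_i)/\mathcal U\;\cong\; X\Big(\prod_{i}F_i/\mathcal U\Big).
\]
\end{fact}

\begin{fact}[Ryten {\cite[Chapter 5]{ryten}}; see also {\cite[Sections 3 and 4.1]{M}}]\label{ryten}
The class of groups isomorphic to (twisted) Chevalley groups over pseudofinite fields is closed under elementary equivalence.
\end{fact}

\subsection{Groups of finite Morley rank}

Let $G$ be a group of finite Morley rank. We need only its two standard chain conditions.

\begin{fact}[Macintyre \cite{mac}; see \cite{bn}]\label{hull}
There is no infinite strictly descending chain of definable subgroups of $G$. Hence each $A\subseteq G$ lies in a smallest definable subgroup $\defi(A)$, its \emph{definable hull}.
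\end{fact}

\begin{fact}[Baldwin and Saxl \cite{bs}; see {\cite[I, Corollary 2.9]{abc}}]\label{baldwin}
There is $n\geqslant1$ such that every $Y\subseteq G$ has a subset $Y_0$ of size at most $n$ with $C_G(Y_0)=C_G(Y)$.
\end{fact}

\section{Almost Simple Pseudofinite Groups}

In this section we give a first order criterion for a pseudofinite group to satisfy the conclusion of the theorem.

\begin{definition}\label{sentences}
For $n\geqslant 1$, consider the following two first order sentences, where $C(\ldots)$ denotes the centralizer in the group under discussion.
\begin{itemize}
\item[$\beta_n$:] For all $y_0,\ldots,y_n$, some $y_j$ can be deleted from the list without changing $C(y_0,\ldots,y_n)$.
\item[$\theta_n$:] For all non-trivial $x,y_1,\ldots,y_n$, if every conjugate of $x$ normalizes $C(y_1,\ldots,y_n)$, then $C(y_1,\ldots,y_n)=1$.
\end{itemize}
\end{definition}

Note that $\beta_n$ passes from a group $H$ to each subgroup $K$, because $C_K(Y)=K\cap C_H(Y)$.

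\begin{lemma}\label{finite}
A non-trivial finite group $H$ satisfying $\beta_n$ and $\theta_n$ has a non-abelian simple normal subgroup $T$ with $C_H(T)=1$.
\end{lemma}

\begin{proof}
Let $M$ be a minimal normal subgroup of $H$, and let $T$ be a minimal normal subgroup of $M$. Deleting elements of $T\setminus\{1\}$ one at a time by $\beta_n$, we find non-trivial $y_1,\ldots,y_n$, not necessarily distinct, such that $C_H(T)=C_H(y_1,\ldots,y_n)$. Take $1\neq x\in M$. Every conjugate of $x$ lies in $M$, so it normalizes $T$ and hence $C_H(T)$. By $\theta_n$ we have $C_H(T)=1$. In particular, $T$ is non-abelian.

A conjugate $T^h\neq T$ would be a second minimal normal subgroup of $M$, so $[T,T^h]\leqslant T\cap T^h=1$, contrary to $C_H(T)=1$. Thus $T$ is normal in $H$, and $T=M$. Being a minimal normal subgroup of itself, $T$ is simple.
\end{proof}

\begin{lemma}\label{types}
With finitely many exceptions, the non-abelian finite simple groups satisfying $\beta_n$ belong to finitely many Lie types.
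\end{lemma}

\begin{proof}
Put $m=4n+4$. The group $\alt(m)$ contains a direct product of $n+1$ copies of $\alt(4)$. Choose non-commuting elements $y_j,z_j$ in the $j$-th copy, for $0\leqslant j\leqslant n$. Then $z_j$ commutes with $y_l$ exactly when $l\neq j$, so no group containing $\alt(m)$ satisfies $\beta_n$.

By Fact~\ref{cfsg}, it remains to see that a classical simple group contains $\alt(m)$ if its natural module has dimension at least $2m+2$. In the linear case, let $\alt(m)$ permute $m$ vectors of a basis. In the other cases the Witt index is at least $m$; let $\alt(m)$ permute $m$ mutually orthogonal hyperbolic pairs and fix their orthogonal complement pointwise. Since $\alt(m)$ is perfect and centerless, it embeds in the derived subgroup of the general linear or isometry group, taken modulo scalars. This is the simple group in question.
\end{proof}

\begin{prop}\label{criterion}
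Let $P$ be a pseudofinite group satisfying $\beta_n$ and $\theta_n$ for some $n$. Then $P$ has a normal subgroup $S$, definable without parameters, such that $C_P(S)=1$ and $S$ is isomorphic to a (twisted) Chevalley group over a pseudofinite field.
\end{prop}

\begin{proof}
Enumerate the theory of $P$. For each $i\geqslant 1$, choose a finite group $H_i$ of order greater than $i$ satisfying $\beta_n$, $\theta_n$ and the first $i$ sentences of the enumeration. Let $T_i\trianglelefteqslant H_i$ be given by Lemma~\ref{finite}. Fix a non-principal ultrafilter $\mathcal U$ and put
\[
(H,T)=\prod_i\,(H_i,T_i)/\mathcal U,
\]
in the group language with a predicate for the subgroup. By \L o\'s's Theorem, $H\equiv P$ as groups, $T\trianglelefteqslant H$ and $C_H(T)=1$.

As $H_i$ embeds in $\aut(T_i)$, the order of $T_i$ tends to infinity. Each $T_i$ satisfies $\beta_n$, so by Lemma~\ref{types} the groups $T_i$ have the same Lie type $X$ for all $i$ in some member of $\mathcal U$. By Fact~\ref{point}, $T\cong X(F)$ for a pseudofinite field $F$, and so $T$ is simple. It follows that every non-trivial normal subgroup $N$ of $H$ contains $T$, since $1\neq[N,T]\leqslant N\cap T\trianglelefteqslant T$.

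Let $\varphi_k(x,y)$ say that $y$ is a product of at most $k$ conjugates of $x^{\pm1}$. By the preceding paragraph, the set of formulas
\[
\{x\neq1,\ y\in T\}\cup\{\neg\varphi_k(x,y) \mid k\geqslant1\}
\]
is not realized in $(H,T)$. By $\aleph_1$-saturation, some finite subset is not realized. So there is a single $k$ such that every $y\in T$ satisfies in $H$ the formula
\[
\psi(y):\qquad \forall x\,\big(x\neq1\rightarrow\varphi_k(x,y)\big).
\]
Conversely, if $\psi(y)$ holds, then taking $x\in T\setminus\{1\}$ shows that $y\in T$. Thus $T$ is defined by $\psi$, a parameter-free formula of the group language.

Let $S$ be the set defined by $\psi$ in $P$. Since $P\equiv H$, this is a normal subgroup with trivial centralizer, and relativizing sentences to $\psi$ gives $S\equiv T\cong X(F)$. Fact~\ref{ryten} completes the proof.
\end{proof}

The following consequence is not needed for the main result. Recall that a group is \emph{definably simple} if it has no definable normal subgroup other than $1$ and itself. It has \emph{finite centralizer dimension} if the lengths of its strict chains of centralizers are bounded.

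\begin{corollary}[U\u{g}urlu {\cite[Proposition 2.11]{U}}]
If a pseudofinite group $P$ is non-abelian, definably simple and of finite centralizer dimension, then it is isomorphic to a (twisted) Chevalley group over a pseudofinite field.
\end{corollary}

\begin{proof}
A failure of $\beta_n$ gives a strict chain
\[
P>C_P(y_0)>\cdots>C_P(y_0,\ldots,y_n),
\]
so $\beta_n$ holds for large $n$. Suppose that $x,y_1,\ldots,y_n$ are non-trivial and that all conjugates of $x$ normalize $C=C_P(y_1,\ldots,y_n)$. The definable normal subgroup $\bigcap_{g\in P}N_P(C)^g$ contains $x$, so it equals $P$. Hence $C$ is a definable normal subgroup. It is proper because $Z(P)=1$, and therefore trivial. Thus $\theta_n$ holds. The subgroup $S$ of Proposition~\ref{criterion} equals $P$ by definable simplicity.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{main}
Suppose that $\alpha$ is an automorphism of an infinite simple group $G$ of finite Morley rank, and that $P=C_G(\alpha)$ is pseudofinite and has definable hull $G$. Then $P$ has a normal subgroup $S$, definable in $P$, which is isomorphic to a (twisted) Chevalley group over a pseudofinite field, and $P$ embeds in $\aut(S)$.
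\end{theorem}

Call a subgroup $A$ of $G$ \emph{dense} if $\defi(A)=G$. The next observation is the one behind U\u{g}urlu's lemma on subnormal subgroups \cite[Section 3]{U}.

\begin{lemma}\label{dense}
If a non-trivial subgroup $A$ of $G$ is normalized by a dense subgroup $B$, then $A$ is dense.
\end{lemma}

\begin{proof}
Conjugation by $B$ permutes the definable subgroups containing $A$, so it preserves the smallest one. Hence the definable subgroup $N_G(\defi(A))$ contains $B$, and equals $G$. As $G$ is simple, $\defi(A)=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Fact~\ref{baldwin}, $G$ satisfies $\beta_n$ for some $n$, and so does its subgroup $P$. To check $\theta_n$, let $x,y_1,\ldots,y_n$ be non-trivial elements of $P$ such that $N=\langle x^g\mid g\in P\rangle$ normalizes $C=C_P(y_1,\ldots,y_n)$. Since $P$ is dense and normalizes $N$, Lemma~\ref{dense} shows that $N$ is dense. If $C\neq1$, the same lemma shows that $C$ is dense. But $C$ lies in the definable subgroup $C_G(y_1)$, which is proper because $Z(G)=1$. Hence $C=1$, and $\theta_n$ holds in $P$.

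Proposition~\ref{criterion} now provides $S$. Since $C_P(S)=1$, conjugation embeds $P$ in $\aut(S)$.
\end{proof}

\begin{remark}
The proof applies to any dense pseudofinite subgroup $P$ of $G$, as $\alpha$ played no part in it. It also shows that $S$ is definable without parameters, and the form of $\psi$ shows that $S$ lies in every non-trivial normal subgroup of $P$.
\end{remark}

\end{document}
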